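\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\tilde O}

\title{When Polylogarithmically Many Disposals Suffice\\ for MMS Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Discarding a few chores makes it possible to give each of $n$ additive agents
her exact maximin share (MMS). Ma and Wu (2026) showed that $n-3$ disposals
suffice, and Lin, Wu and Zhou (2026) lowered this to $n^{3/4}$ up to logarithmic
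factors. We prove bounds that are polylogarithmic in the number $m$ of chores,
for bundles of any size, under either of two conditions. The first is that every
agent has an MMS partition in which no bundle holds more than $h$ out of any $n$
consecutive chores of her ranking; then $h\log^{O(1)}m$ disposals suffice. The
second is that an inverse-polylogarithmic fraction of the agents have many
well-separated cost values, while all other agents are arbitrary. The second
condition holds for smoothed costs under any correlation between the agents. We
obtain the same bounds for duplications of goods. Whether a polylogarithmic
bound holds for every instance remains open.
\end{abstract}

\section{Introduction}

A platform that assigns indivisible tasks to workers would like to promise each
of them a fair workload. A standard promise is the \emph{maximin share} (MMS) of
Budish~\cite{Bud}: a worker should pay no more than she could secure by cutting
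the tasks into $n$ bundles and taking the worst one. With additive preferences
this promise cannot always be kept, for goods~\cite{KPW} or for
chores~\cite{ARSW}.

One remedy keeps the shares of the original instance and changes the supply, by
discarding chores or duplicating goods~\cite{BRS,AEFFG}. Ma and Wu~\cite{MW}
proved that $n-3$ disposals, or $n-3$ duplications, suffice when $n\ge4$, and
asked how much smaller this number can be. For chores, Lin, Wu and
Zhou~\cite{LWZ} reached $n^{3/4}\log^{O(1)}n$. For goods, Feige and
Grinberg~\cite{FG} obtained $O((m/n)\log^2n)$, where $m$ is the number of items.
Farhat~\cite{Far} showed that $\Omega(\log^*n)$ duplications can be necessary,
and that $O(\log n)$ suffice when all MMS bundles are triples.

The polylogarithmic bounds on this list all require small bundles. The reason
lies in the rounding arguments behind them, which give up a few whole bundles
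and therefore lose a number of items proportional to the bundle size. When
$m=n^2$, only polynomial bounds remain. This leads to our question:
\begin{quote}
\emph{Can exact MMS be restored with polylogarithmically many disposals when
bundles are large?}
\end{quote}

\subsection{Our Results}

We give a positive answer for two classes of instances. Throughout, $\tO(\cdot)$
hides a factor $\log^{C}m$ for an absolute constant $C$.

\begin{theorem*}[Spread partitions]
Suppose that every agent has an MMS partition in which each bundle contains at
most $h$ out of any $n$ consecutive chores in her own ranking. Then there is an
MMS allocation with $\tO(h)$ unallocated chores.
\end{theorem*}

The size of the bundles plays no role here, and the agents may have different
rankings and partitions. Theorem~\ref{thm:spread} is slightly more general and
also yields $\tO(m/n)$ disposals for every instance. The second result has a
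hypothesis on the costs alone. Roughly, an agent is \emph{$\rho$-diverse} if she
has many chores whose costs are evenly spaced up to a factor $\rho$
(Definition~\ref{def:diverse}).

\begin{theorem*}[Diverse agents]
Suppose that at least $\beta n$ agents are $\rho$-diverse. Then, whatever the
costs of the other agents, there is an MMS allocation with
$\tO(\rho^3+\beta^{-2})$ unallocated chores.
\end{theorem*}

An agent whose costs are drawn independently from bounded densities is
$O(1)$-diverse with high probability. So the bound is $\tO(1)$ as soon as one
percent of the agents are of this kind, even if these agents are nearly
identical and the others are chosen adversarially. When $m/n$ exceeds a
polylogarithmic threshold, the diverse agents even receive their proportional
shares. In the worst case proportionality needs $n-1$ disposals.

Appendix~\ref{app:goods} proves both theorems for goods. Farhat's instances
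have $h\le3$, so for goods the first bound cannot be replaced by a function of
$h$ alone. We do not prove a polylogarithmic bound for all instances. Our
results show that a counterexample must have almost no diverse agents, and must
force many agents to concentrate their MMS bundles on runs of consecutive
chores. Our proofs are existential, and we do not optimize $C$.

The main tool is a rounding theorem whose error does not grow with the bundle
size. It rests on the fact that a large bundle has many approximate subset-sum
relations. We show that, after a small random change, the multiplicities of
almost all its chores can be varied at will, subject to $O(\log m)$ linear
constraints. Such bundles absorb the errors that we make when rounding the
choices of the other agents.

\subsection{Further Related Work}

For goods, the ordinal relaxation of MMS needs only $O(\log^2n)$ extra
bundles~\cite{FG}, improving on~\cite{EG}, and the multiplicative approximation
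ratio tends to $1$ as $n$ grows~\cite{FG2,LLTWZ}. Fair allocations are known to
exist for random and smoothed instances~\cite{KPW,BFGP} and for agents with
dissimilar preferences~\cite{GMP}. Those results rely on differences between the
agents, which we do not assume.

Several of our ingredients are classical. Prefix constraints and the grouping of
consecutive items come from bin packing~\cite{KK,EPR} and were used for MMS
in~\cite{FG}. Pigeonhole relations between subset sums were used by Eisenbrand
and Shmonin~\cite{ES} to obtain sparse integer solutions, and spanning a set by
a maximal dissociated subset is a standard device of additive combinatorics. We
also use Beck's partial coloring~\cite{Beck}, the Beck--Fiala
theorem~\cite{BF}, and the halving of weights of Lov\'asz, Spencer and
Vesztergombi~\cite{LSV}. Reserving a few agents to take fractional leftovers,
and halving bundles so that excess in one offsets room in another, both appear
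in~\cite{LWZ}.

\section{Preliminaries}

There are $n$ agents and $m$ chores, and agent $i$ has a nonnegative additive
cost function $c_i$. Her \emph{maximin share} $\mu_i$ is the minimum, over all
partitions of the chores into $n$ bundles, of the largest bundle cost. A
partition attaining it is an \emph{MMS partition}. An allocation, which may be
partial, is \emph{MMS} if every agent $i$ pays at most $\mu_i$.

We set $L=\lceil\log_2m\rceil$. We may assume that $m\ge n\ge3$, that no $c_i$
is identically zero, and that $m$ exceeds a large absolute constant, since the
other cases are immediate. Each agent ranks the chores by nonincreasing cost,
breaking ties as she likes, and $c_i(j)$ denotes the cost of her chore of rank
$j$. For $x\in\R^m$ we write
\[
x(I)=\sum_{j\in I}x_j,\qquad x[j]=x_1+\dots+x_j,\qquad
c_i(x)=\sum_j c_i(j)\,x_j .
\]
With $c_i(m+1)=0$, summation by parts gives
\begin{equation}\label{eq:abel}
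c_i(x)=\sum_j\bigl(c_i(j)-c_i(j+1)\bigr)\,x[j].
\end{equation}
Let $u=(1/n,\dots,1/n)$. Then $c_i(u)\le\mu_i$ is the proportional share of
agent $i$.

\begin{definition}[Request]
A \emph{request} is a vector $B\in\mathbb Z_{\ge0}^m$. We regard it as a set of
\emph{slots}, of which $B_j$ have rank $j$. Given a threshold $\tau_i$, a vector
$x$ is \emph{acceptable} to agent $i$ if $c_i(x)\le\tau_i$. The default
threshold is $\mu_i$.
\end{definition}

For $y\ge0$, let $\lfloor y\rfloor$ and $\lceil y\rceil$ be the requests whose
prefix sums are $\lfloor y[j]\rfloor$ and $\lceil y[j]\rceil$. All random
requests have finitely many outcomes. The next lemma is the usual reduction to
ordered instances~\cite{BL}.

\begin{lemma}\label{lem:realize}
Let $y_1,\dots,y_n\ge0$ be vectors, all but $f$ of them integral, with
$\sum_iy_i[j]\ge j-D$ for all $j$. Then some allocation leaves at most
$\lceil D\rceil+f$ chores unallocated and costs each agent $i$ at most
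$c_i(y_i)$.
\end{lemma}
\begin{proof}
Replace $y_i$ by $\lfloor y_i\rfloor$, which costs no more by~\eqref{eq:abel},
and let $D'=\lceil D\rceil+f$. List the ranks of all slots as
$r_1\le r_2\le\cdots$. Then $r_k\le k+D'$ for $k\le m-D'$. For
$k=m-D',\dots,1$, let the owner $i$ of slot $k$ take her cheapest remaining
chore. There are $k+D'$ chores left, so she pays at most
$c_i(k+D')\le c_i(r_k)$.
\end{proof}

In particular, if $n$ is already below the bound that we want to prove, then
$y_i=u$ for all $i$ proves it. We also need a multiple-choice form of the
Beck--Fiala theorem~\cite{BF}.

\begin{lemma}\label{lem:bf}
Let $Z_1,Z_2,\dots$ be finitely many random vectors, each with finitely many
outcomes, all of $\ell_1$-norm at most $t$. There are outcomes $z_k$ of $Z_k$
with $\|\sum_k(z_k-\E Z_k)\|_\infty\le2t$.
\end{lemma}
\begin{proof}
Treat the probabilities as variables, and suppose that $v>0$ of them lie
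strictly between $0$ and $1$. They belong to at most $v/2$ indices $k$. Call a
coordinate large if its absolute values, summed over these $v$ outcomes, exceed
$2t$. Fewer than $v/2$ coordinates are large. Hence we can move these $v$
variables until one reaches $0$ or $1$, while preserving the total probability
for each $k$ and all large coordinates of $\sum_k\E Z_k$. Repeat until $v=0$.
A coordinate changes by at most $2t$ after it ceases to be large.
\end{proof}

\section{Allocation Framework}\label{sec:framework}

In this section we state the rounding theorem and derive our first result from
it. Let $\kappa_i$ be the average cost of agent $i$'s $n$ most costly chores.

\begin{definition}[$h$-Spread]
For $h\ge1$, a partition is \emph{$h$-spread} for agent $i$ if every bundle $P$
satisfies
\[
|P\cap I|\le h\Bigl(1+\frac{|I|}{n}+\frac{\kappa_i}{c_i(j)}\Bigr)
\]
for every interval $I$ of ranks whose last element $j$ has $c_i(j)>0$.
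\end{definition}

The condition of the introduction implies this one. The last term allows more
concentration among cheap chores.

\begin{theorem}\label{thm:spread}
If every agent has an $h$-spread MMS partition, then there is an MMS allocation
with $\tO(h)$ unallocated chores.
\end{theorem}

A uniformly random bundle of an MMS partition is an acceptable request with mean
$u$. We want to select one request per agent so that the prefix sums of the
total stay close to their means. Fix $h\ge1$ and a nondecreasing function
$a\colon[m]\to\{0,\dots,L\}$, and let $H(j)=h2^{a(j)}$. Call a request $B$
\emph{light} if $B[m]\le m$ and $B(I)\le h|I|/n+H(j)$ for every interval $I$
with last element $j$.

\begin{theorem}[Rounding]\label{thm:round}
Consider at most $n$ agents with arbitrary cost vectors $c_i\in\R^m$ and
thresholds. Suppose that each agent $i$ has an acceptable vector $t_i\ge u/2$
and a random request $B_i$ that is always acceptable and light, with
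$|(\E B_i-t_i)[j]|\le\eta$ for all $j$. Then there are acceptable vectors
$y_i\ge0$, all but $\tO(h)$ of them integral, such that
\[
\Bigl|\sum_i(y_i-t_i)[j]\Bigr|\le\eta n+\tO(H(j))\qquad\text{for all }j.
\]
\end{theorem}

We prove this in Sections~\ref{sec:adjustable} and~\ref{sec:rounding}. Its error
is larger on cheap chores, and we pay for that by letting a few agents trade one
costly chore for many cheap ones.

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Choose an integer $Z=\tO(h)$ such that the error in Theorem~\ref{thm:round},
with parameters $3h$ and $\eta=0$, is at most $Z2^{a(j)}$. We may assume
$n>ZL$. Let $j_{i,b}$ be the first rank with $c_i(j)\le2^{-b}\kappa_i$, or $m+1$
if there is none. For $b=1,\dots,L$ in turn, choose the $Z$ agents with the
smallest $j_{i,b}$ among those not chosen before. Call them the \emph{helpers}
of level $b$, and let $j_b$ be the largest of their values $j_{i,b}$. Put
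$j_0=1$ and $a(j)=\max\{b:j_b\le j\}$.

A helper of level $b$ takes $y_i=u$ if $j_b>m$, and otherwise takes
\[
y_i=u-\tfrac1n\one_{[n]}+2^b\one_{\{j_b\}} .
\]
This is acceptable, since the second term saves $\kappa_i$ and the third costs
at most $\kappa_i$.

Let $i$ be any other agent. If $a(j)<L$, then
$j<j_{a(j)+1}\le j_{i,a(j)+1}$, so $\kappa_i/c_i(j)<2^{a(j)+1}$. If $a(j)=L$,
then $H(j)\ge m$. Hence her MMS bundles are light with parameter $3h$. Apply
Theorem~\ref{thm:round} to these agents, with $t_i=u$ and $B_i$ a uniformly
random MMS bundle. Each helper falls short of $u[j]$ by at most $1$. If
$a(j)\ge1$, the helpers of level $a(j)$ add $Z2^{a(j)}$ to the $j$th prefix sum,
which cancels the rounding error. Thus $\sum_iy_i[j]\ge j-Z(L+1)$ for all $j$,
and Lemma~\ref{lem:realize} completes the proof.
\end{proof}

\begin{corollary}\label{cor:few}
Every instance has an MMS allocation with $\tO(m/n)$ unallocated chores.
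\end{corollary}
\begin{proof}
Among the MMS partitions of agent $i$, take one that minimizes the sum of the
squared bundle costs. Moving a chore $e\in P$ of positive cost to the cheapest
bundle cannot improve it, so $c_i(P)-c_i(e)\le c_i(u)\le(m/n)\kappa_i$. If $I$
ends at $j$ and $c_i(j)>0$, this gives $(|P\cap I|-1)\,c_i(j)\le(m/n)\kappa_i$.
So the partition is $(m/n)$-spread.
\end{proof}

\section{Existence of Adjustable Requests}\label{sec:adjustable}

\paragraph{Overview.}
Fix an agent with cost vector $c$, and let $d=4L$. Among any $d$ slots of a
request, two subsets have almost the same cost, so one can be dropped and the
other doubled. The difficulty is that a request may have no room for even a tiny
increase in cost. We first create room at a negligible change in the mean. We
then use the relations to express the cost of almost every slot in terms of
fewer than $d$ slots.

\medskip
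A vector indexed by slots is identified with the vector in $\R^m$ obtained by
adding up the entries of equal rank. A \emph{move} on a set of slots is a vector
with entries in $\{-1,0,1\}$ supported on that set.

\begin{definition}[Adjustable Request]
An \emph{adjustable request} consists of an acceptable request $A$, a set $F$ of
\emph{flexible} slots of $A$, a $d\times F$ matrix $V$ with entries in
$\{-1,0,1\}$, and a linear map $W\colon\R^F\to\R^m$ with
$\|W\delta\|_1\le d\|V\delta\|_1$. The other slots are \emph{fixed}, and there
are at most $L^5$ of them. For every $\delta\in[-1,1]^F$ with
$\|V\delta\|_1\le L^3$, we require that
\begin{itemize}
\item[(i)] $A+\delta+W\delta$ is nonnegative and acceptable;
\item[(ii)] if $\delta$ is integral, then $W\delta$ is the mean of a random
vector $w$ with $\|w\|_1\le dL^3$ such that $A+\delta+w$ is always an acceptable
request.
\end{itemize}
\end{definition}

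\begin{lemma}\label{lem:slack}
For every nonzero request $B$ there are a set $U$ of at most $1+dL$ slots, a
number $\varepsilon\ge0$, and a random move $\sigma$ on $U$ such that
\begin{itemize}
\item $c(\sigma)\le-\varepsilon$ always, and $\|\E\sigma\|_1\le1/m$;
\item every set of $d$ slots outside $U$ carries a nonzero move whose cost is at
most $\varepsilon/m^2$ in absolute value.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\alpha_0$ be the largest absolute cost of a slot, and let $\sigma_0$ be a
move on that slot with cost $\alpha_0$. For $k=1,\dots,L$, consider the moves on
at most $d$ slots not used by $\sigma_0,\dots,\sigma_{k-1}$ whose cost lies in
$[0,\alpha_{k-1}/2]$. The zero move is one of them. Let $\sigma_k$ be such a
move of largest cost $\alpha_k$. Let $U$ be the union of the supports, and let
$\varepsilon=\alpha_L$.

Draw $K\in\{0,\dots,L\}$ with $\Pr[K=0]=2^{-L}$ and $\Pr[K=k]=2^{k-1-L}$ for
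$k\ge1$, and set
\[
\sigma=-\sigma_K+\sum_{k>K}\sigma_k .
\]
Since $\alpha_k\le\alpha_{k-1}-\alpha_k$, we have
$\sum_{k>K}\alpha_k\le\alpha_K-\alpha_L$, and so $c(\sigma)\le-\varepsilon$.
Since $\Pr[K<k]=\Pr[K=k]$ for $k\ge1$, we have $\E\sigma=-2^{-L}\sigma_0$.

Now take $d$ slots outside $U$. The costs of their $2^d$ subsets lie in an
interval of length $d\alpha_0$, so at least $2^d/(2d)$ of the subsets have costs
in an interval of length $\alpha_0/2$. Suppose that a family of subsets has
costs in an interval of length $\alpha_{k-1}/2$. The difference of any two of
them was, up to sign, a candidate for $\sigma_k$. So the costs in fact lie in an
interval of length $\alpha_k$, and at least half of them lie in an interval of
length $\alpha_k/2$. After $L$ steps we have $2^{3L}/(8L)>m^2$ subsets with
costs in an interval of length $\varepsilon/2$. The difference of the two
closest ones is the required move.
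\end{proof}

\begin{lemma}\label{lem:adjustable}
For every acceptable request $B$ with $B[m]\le m$, there is a random adjustable
request $A$ with $\|\E A-B\|_1\le1/m$. Its flexible slots are slots of $B$, and
$A$ and all vectors in \textup{(i)} and \textup{(ii)} are at most $2B$.
\end{lemma}
\begin{proof}
The case $B=0$ is trivial. Otherwise let $A=B+\sigma$ with $\sigma$ from
Lemma~\ref{lem:slack}, so that $A$ is below the threshold by at least
$\varepsilon$. Call a set of slots outside $U$ \emph{dissociated} if every
nonzero move on it has absolute cost greater than $\varepsilon/m^2$. Such a set
has fewer than $d$ slots.

Let $T=L^3$. Choose sets $J_1,\dots,J_T$ and finally $J_0$, each a maximal
dissociated subset of the slots not yet in $U$ or in an earlier set. Let $F$
consist of the slots that remain. At most $2(1+dL)+(T+1)d\le L^5$ slots of $A$
are then fixed. If a slot $e$ is still available after $J_s$ is chosen, then
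$J_s\cup\{e\}$ is not dissociated. Hence there is a move $\beta_s(e)$ on $J_s$
with
\begin{equation}\label{eq:relation}
|c(e)-c(\beta_s(e))|\le\varepsilon/m^2 .
\end{equation}
Let $V$ have columns $\beta_0(e)$ for $e\in F$, with rows indexed by $J_0$ and
padded by zero rows. Writing $v=V\delta$, define
\[
W\delta=-\frac1T\sum_{s=1}^T\sum_{b\in J_0}v_b\,\beta_s(b).
\]
Then $\|W\delta\|_1\le d\|v\|_1$.

Suppose that $\delta\in[-1,1]^F$ and $\|v\|_1\le T$. By~\eqref{eq:relation},
both $c(\delta)$ and $-c(W\delta)$ are close to $\sum_bv_bc(b)$, with errors at
most $m\varepsilon/m^2$ and $T\varepsilon/m^2$. So
$c(\delta+W\delta)\le\varepsilon$. Each slot of $J_1\cup\dots\cup J_T$ changes
by at most $\|v\|_1/T\le1$. This proves (i).

If $\delta$ is integral, write $v$ as a sum of $\|v\|_1\le T$ signed unit
vectors. Assign them to distinct indices $s\in[T]$ uniformly at random. A term
$\pm b$ assigned to $s$ contributes $\mp\beta_s(b)$ to $w$. Then
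$\E w=W\delta$, the vector $w$ is a move with $\|w\|_1\le dT$, and the same
estimate gives $c(\delta+w)\le\varepsilon$. This proves (ii). In all cases each
slot of $B$ has multiplicity in $[0,2]$.
\end{proof}

\section{Proof of the Rounding Theorem}\label{sec:rounding}

\paragraph{Overview.}
Each agent starts with a long list of adjustable requests, and we repeatedly
halve the lists. A random halving creates small relative errors on groups of
consecutive slots. We cancel them by adjusting a small sample of the requests.
Each sampled request imposes only $d$ constraints, so a pigeonhole argument
finds a partial halving that satisfies all of them. A few reserved agents take
the errors in regions where the groups run out of slots.

\paragraph{The process.}
Let $f=\lceil hL^{20}\rceil$. If there are at most $f$ agents, take $y_i=t_i$.
Otherwise \emph{reserve} $f$ agents, each of whom starts with her vector $t_i$.

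For every other agent, apply Lemma~\ref{lem:adjustable} to each outcome of
$B_i$. By Carath\'eodory's theorem we can keep the mean using $m+1$ adjustable
requests. Round their probabilities to multiples of $2^{-4L}$. This gives a list
of $2^{4L}$ \emph{options} of equal weight whose average is within $2/m$ of
$\E B_i$ in $\ell_1$-norm. Each option carries an \emph{adjustment}
$\delta\in[-1,1]^F$, initially zero, and represents the vector $A+\delta$. Let
$\Sigma$ be the sum of the reserved agents' vectors and the weighted sum of all
options. Initially $|(\Sigma-\sum_it_i)[j]|\le\eta n+2$.

There are $4L$ phases. At the start of a phase, every agent who still has a list
splits it into pairs. To \emph{settle} a pair is to delete one of its options
and double the weight of the other. We apply the following lemma until fewer
than $fL^2$ pairs are unsettled. The owners of those pairs then \emph{retire}
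and keep their weighted options unchanged. All other lists have been halved.

\begin{lemma}\label{lem:round}
Suppose that $p\ge fL^2$ pairs are unsettled. We can settle at least $p/10$ of
them, add a vector $\delta'$ to the adjustment of each option in the other
unsettled pairs, and add a common vector $z$ to each reserved agent's vector, so
that
\begin{itemize}
\item[(a)] $\|\delta'\|_\infty\le L^{-3}$ and $\|V\delta'\|_\infty\le m^{-3}$
for each option;
\item[(b)] $|z|\le u/L^4$ entrywise, and $|c_i(z)|\le m^{-3}\|c_i\|_\infty$ for
each reserved agent $i$;
\item[(c)] $\Sigma[j]$ changes by $O(L^{16}H(j))$ for all $j$.
\end{itemize}
\end{lemma}
\begin{proof}
We consider only the $2p$ options in unsettled pairs. They have a common weight
$\omega\le1/2$.

\emph{Blocks, groups and cells.}
The function $a$ is constant on at most $L+1$ intervals. Cut the interval on
which its value is $b$ into \emph{full blocks} of length $n2^b$ and at most one
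\emph{short block}. In a block $Q$, write $H=h2^b$ and $\Lambda=HL^{16}$. By
lightness, each option has at most $2H$ flexible slots in $Q$. Scan $Q$ from
left to right, and close a \emph{group} as soon as it contains at least
$\Lambda$ flexible slots in total. The rest of $Q$ is its \emph{tail}, which has
fewer than $\Lambda$ flexible slots. Let $s_G\ge\Lambda$ be the number of
flexible slots in group $G$.

Separately, scan all of $[m]$ and close a \emph{cell} as soon as it contains at
least $L^7$ fixed slots. At most $2p/L^2$ cells are closed.

\emph{Marking.}
Mark each pair independently with probability $L^{-3}$, and let $s'_G$ be the
number of flexible slots of marked pairs in $G$. A pair contributes at most $4H$
slots, so the Chernoff bound gives
\[
\Pr\bigl[s'_G<s_G/(2L^3)\bigr]\le e^{-s_G/(32HL^3)}\le m^{-2}.
\]
By Markov's inequality we can thus fix a marking with at most $4p/L^3$ marked
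pairs and $s'_G\ge s_G/(2L^3)$ for all $G$. There are $p'\ge p/2$ unmarked
pairs.

\emph{Corrections.}
A vector $\chi\in\{-1,0,1\}^{p'}$ describes a way to settle unmarked pairs: we
keep the first option of pair $k$ if $\chi_k=1$, keep the second if $\chi_k=-1$,
and do nothing if $\chi_k=0$. This changes $\Sigma$ by
$\omega(\Delta_\chi+\Gamma_\chi)$, where $\Delta_\chi$ comes from the flexible
slots and $\Gamma_\chi$ from the fixed slots. We define
\[
\delta'_e=-\frac{\Delta_\chi(G)}{s'_G},\qquad
z_j=-\frac{\omega\,\Delta_\chi(\text{tail of }Q)}{f\,|Q|}
\]
for each flexible slot $e$ of a marked pair that lies in a group $G$, and for
each rank $j$ in a full block $Q$. All other entries are zero. These quantities
are linear in $\chi$. A tail has $|\Delta_\chi(\text{tail})|\le2\Lambda$, so
$|z_j|\le hL^{16}/(fn)\le1/(nL^4)$ for every $\chi$.

\emph{Choice of $\chi$.}
For a group $G$ we have $\Delta_\chi(G)=\sum_k\chi_kx_k$, where $|x_k|\le4H$ and
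$\sum_k|x_k|\le2s_G$. Hence $\sum_kx_k^2\le8Hs_G$. By Hoeffding's inequality and
a union bound, at least half of the vectors $\chi\in\{-1,1\}^{p'}$ satisfy
\begin{equation}\label{eq:good}
|\Delta_\chi(G)|\le L\sqrt{Hs_G}\qquad\text{for all groups }G.
\end{equation}
Record the following linear functions of $\chi$: the entries of $V\delta'$ for
all marked options, the values of $\Gamma_\chi$ on all closed cells, and
$c_i(z)/\|c_i\|_\infty$ for all reserved agents with $c_i\ne0$. Their number is
at most $8dp/L^3+2p/L^2+f\le35p/L^2$. Each is at most $4mp\le m^7$ in absolute
value, because $p\le n2^{4L}$. Recorded to precision $m^{-3}$, they take
$2^{O(p/L)}$ joint values. So more than $2^{0.73p'}$ sign vectors
satisfy~\eqref{eq:good} and have the same record. A Hamming ball of radius
$p'/5$ has at most $2^{0.73p'}$ points. Hence two of these vectors, $\chi^1$ and
$\chi^2$, differ in more than $p'/5\ge p/10$ places. Take
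$\chi=(\chi^1-\chi^2)/2$.

All recorded functions are at most $m^{-3}$ in absolute value at $\chi$. In
particular $\Gamma_\chi$, which is integral, sums to zero on each closed cell.
Moreover $\chi$ satisfies~\eqref{eq:good}, so
\[
|\delta'_e|\le2L^4\sqrt{H/s_G}\le2L^{-4}.
\]
This proves (a) and (b).

For (c), the fixed slots change $\Sigma[j]$ by less than $L^7$. The flexible
slots and the corrections together cancel on every full block, and the flexible
slots with their adjustments cancel on every group. What remains in $[j]$ is a
proper initial part of one group or a part of one tail, the vectors $z$ on a
part of one block, and the tails of short blocks. Each of these contributes at
most $2\Lambda$ for its own value of $\Lambda$. There is at most one short block
for each value of $a$, so the total is $O(L^{16}H(j))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
A phase uses Lemma~\ref{lem:round} $O(L)$ times, so the process uses it at most
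$L^3$ times. By (a), the adjustments stay in $[-1,1]^F$ and satisfy
$\|V\delta\|_1\le m^{-2}$. By (c), $\Sigma[j]$ changes by $\tO(H(j))$ in total.
It remains to define the vectors $y_i$.

By (b), the vector of a reserved agent is at least $u/4$ and exceeds her
threshold by at most $m^{-2}\|c_i\|_\infty$. She obtains an acceptable
$y_i\ge0$ by changing a coordinate of largest absolute cost by $m^{-2}$.

Next, replace each option $A+\delta$ by $A+\delta+W\delta$. Since
$\|W\delta\|_1\le dm^{-2}$, these two steps change $\Sigma$ by at most $1$ in
$\ell_1$-norm. A retired agent takes the weighted average of her options, which
is nonnegative and acceptable by (i). At most $f+4fL^3=\tO(h)$ agents are
reserved or retired.

Each other agent $i$ has a single option, with data $A_i,V_i,W_i,\delta_i$. To
each of her flexible slots $e$ we attach a vector with two parts. The first is
the column $V_ie$, placed in $d$ coordinates private to $i$. The second lists
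the sums of $e+W_ie$ over all dyadic intervals of ranks, divided by
$K=(1+d^2)(L+1)$. Each rank lies in at most $L+1$ dyadic intervals, so this
vector has $\ell_1$-norm at most $d+1$. Use Lemma~\ref{lem:bf} to round every
entry of every $\delta_i$ up or down. The resulting integral vectors
$\delta_i^*$ satisfy
\[
\|V_i\delta_i^*\|_1\le1+2d(d+1)\le L^3,
\]
and the sum of $\Sigma$ over each dyadic interval changes by at most $2(d+1)K$.

Finally, property (ii) writes $W_i\delta_i^*$ as the mean of a random vector
$w_i$ of $\ell_1$-norm at most $dL^3$. Apply Lemma~\ref{lem:bf} to the dyadic
sums of the $w_i$, and let $y_i=A_i+\delta_i^*+w_i$ for the selected outcomes.
These are acceptable requests, and each dyadic sum changes by at most
$2dL^3(L+1)$. Every prefix is a union of at most $L+1$ dyadic intervals, so the
last two roundings change $\Sigma[j]$ by $\tO(1)$.
\end{proof}

\section{Instances with Diverse Agents}\label{sec:diverse}

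\begin{definition}[$\rho$-Diverse]\label{def:diverse}
For $\rho\ge1$, an agent with $c_i(1)>0$ is \emph{$\rho$-diverse} if, for some
$s\ge\min\{m/\rho,\ \rho^2nL^2\}$, she has $s$ chores whose costs differ
pairwise by at least $c_i(1)/(\rho s)$.
\end{definition}

\begin{theorem}\label{thm:diverse}
If at least $\beta n$ agents are $\rho$-diverse, then there is an MMS allocation
with $\tO(\rho^3+\beta^{-2})$ unallocated chores. If $m\ge\rho^3nL^2$, then
$\tO(\rho^2+\beta^{-2})$ disposals suffice, and every diverse agent pays at most
her proportional share.
\end{theorem}

\paragraph{High-level idea.}
A diverse agent can match the cost of any nearly uniform fractional bundle with
light requests (Lemma~\ref{lem:diverse}). An arbitrary agent can at least avoid
concentrating on short intervals (Lemma~\ref{lem:mix}). We let the arbitrary
agents choose at random and pass their errors to the diverse agents.

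\begin{lemma}\label{lem:diverse}
Suppose that an agent has $s\ge400\rho^2nL$ chores whose costs differ pairwise
by at least $c(1)/(\rho s)$, and let $u/2\le t\le2u$. Then there is a random
request $B$ such that $c(B)\le c(t)$ and $|(B-t)[j]|\le120\rho^2L$ always, and
$|(\E B-t)[j]|\le1/n$, for all $j$.
\end{lemma}
\begin{proof}
Scale so that $c(1)=1$. Let $S$ be the set of ranks of these chores, with costs
$x_1>\dots>x_s$. A \emph{level} is a power of two $\ell\le s/2$. Since
$\sum_k(x_k-x_{k+\ell})\le\ell$, at least $s/4$ pairs $(k,k+\ell)$ satisfy
\[
\frac{\ell}{\rho s}\le x_k-x_{k+\ell}\le\frac{4\ell}{s}.
\]
For each level draw such a pair uniformly, and let $\gamma_\ell$ be its cost
difference. Place $g=\lceil10\rho\rceil$ slots on each of its two ranks, and let
$P$ be the request formed by the slots of all levels. Put
\[
y=t-\E P-\xi\one_S,\qquad\text{where }\xi=\frac{c(P-\E P)}{c(\one_S)} .
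\]
Each entry of $\E P$ is at most $8gL/s\le1/(4n)$. Also
$c(\one_S)\ge s/(4\rho)$, so $|\xi|\le8g\rho L/s\le1/(4n)$. Hence $y\ge0$,
$c(y+P)=c(t)$ and $\E(y+P)=t$.

Now condition on the pairs. Define a request $Y$ by
$Y[j]=\lfloor y[j]+\theta\rfloor$, with $\theta$ uniform in $[0,1)$. It has mean
$y$. So the \emph{excess} $c(Y+P)-c(t)$ has mean zero, and by~\eqref{eq:abel} it
lies in $[-1,1]$.

Go through the levels in decreasing order. If the current excess is $X$, round
$X/\gamma_\ell$ without bias to an adjacent integer $k$. Shift $k$ slots from
the costlier rank of the pair to the cheaper one, or $|k|$ slots the other way
if $k<0$. Both $k$ and the new excess have mean zero, and the new excess is at
most $\gamma_\ell$ in absolute value. At the top level
$\gamma_\ell\ge1/(4\rho)$, and afterwards
$\gamma_{2\ell}\le8\rho\gamma_\ell$. So always $|k|\le8\rho+1\le g-1$.

At level $1$, shift one further slot to the cheaper rank, and call the result
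$B$. Then $c(B)\le c(t)$. Only this last shift changes the mean. It affects a
given prefix sum with probability at most $4/s\le1/n$. Finally,
$|(B-t)[j]|\le2gL+|\xi|s+1\le120\rho^2L$.
\end{proof}

\begin{lemma}\label{lem:mix}
For every agent and every power of two $k\le n$, there is a random request $B$
with $|(\E B-u)[j]|\le3Lk/n$ for all $j$, such that always $c(B)\le\mu$,
$B[j]\le j$ for all $j$, and $B(I)\le6L$ for all intervals $I$ of length at most
$k$.
\end{lemma}
\begin{proof}
Let $q=\lfloor n/k\rfloor$. We maintain a random pair $(B,x)$, where $B$ is an
acceptable request and $x\ge0$ has mean $u$. Initially $B=x$ is a uniformly
random MMS bundle. We repeat the following step $\log_2k$ times.

Write $B=B^++B^-$ with $B^+=\lceil B/2\rceil$ and $B^-=\lfloor B/2\rfloor$. Sort
the outcomes by increasing $c(B^+)$ and cut them into $q$ consecutive classes of
equal probability, splitting outcomes if necessary. Choose $r\in[q]$ uniformly.
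Independently draw $(B_1,x_1)$ from class $r$ and $(B_2,x_2)$ from class $r+1$,
where class $q+1$ means class $1$. The new pair is
\[
x=\frac{x_1+x_2}{2},\qquad
B=\begin{cases}B_1^++B_2^-&\text{if }r<q,\\
\lfloor(B_1+B_2)/2\rfloor&\text{if }r=q.\end{cases}
\]
The new $B$ is acceptable; for $r<q$ this follows from
$c(B_1^+)\le c(B_2^+)$. The bound $B[j]\le j$ is preserved, and the largest
possible value of $|(B-x)[j]|$ grows by at most $1/2$. Using $B_1^++B_2^-$ in
both cases would preserve $\E B$, so $\E B[j]$ changes by at most $1/q$.

Fix an interval $I$ with $|I|\le k$, and let
$\psi_\nu=\E\exp(2^\nu x(I)/k)-1$ after $\nu$ steps. Since $x(I)\le k$
initially, $\psi_0\le2/n$. The conditional values of $\psi_\nu$ on the classes
lie in $[0,q\psi_\nu]$ and average to $\psi_\nu$. Hence
$\psi_{\nu+1}\le2\psi_\nu+q\psi_\nu^2$, that is,
\[
1+q\psi_{\nu+1}\le(1+q\psi_\nu)^2 .
\]
At the end, $\E e^{x(I)}\le(1+2q/n)^k\le e^2$. By Markov's inequality and a
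union bound, with probability at least $1-e^2m^{-3}$ all such intervals satisfy
$x(I)\le5L$, and hence $B(I)\le6L$. In the remaining event replace $B$ by
$\lfloor u\rfloor$. In total $\E B[j]$ changes by at most
$L/q+e^2m^{-2}\le3Lk/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diverse}]
If $m<\rho^3nL^2$, use Corollary~\ref{cor:few}. Otherwise
Lemma~\ref{lem:diverse} applies to all $n'\ge\beta n$ diverse agents. Let $k$ be
the least power of two with $k\ge256L^4/\beta^2$. We may assume $k\le n$. Scale
the costs of the diverse agents so that $c_i(\one)=1$, and let $\bar c$ be their
average.

\emph{The arbitrary agents.}
Each other agent independently draws $B_i$ from Lemma~\ref{lem:mix}. Cut $[m]$
into intervals $G$ with $k\le|G|\le2k$. Let $\Delta$ be obtained from
$\sum_i(B_i-\E B_i)$ by averaging its entries within each $G$. We have
$B_i(G)\le12L$ and $\sum_i\E B_i(G)\le8Lk$, so $\Delta(G)$ has variance at most
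$96L^2k$. By Bernstein's inequality, with probability at least $1-m^{-9}$ we
have $|\Delta(G)|\le L^2\sqrt k$ for all $G$, and then
$\|\Delta\|_\infty\le\beta/16$. The variable $\bar c(\Delta)$ has mean zero and
absolute value at most $m^2$. We can therefore fix an outcome with
\[
\|\Delta\|_\infty\le\beta/16\qquad\text{and}\qquad\bar c(\Delta)\ge-m^{-5}.
\]
Since $\sum_i(B_i-\E B_i)-\Delta$ sums to zero on each $G$, this outcome
satisfies
\begin{equation}\label{eq:others}
\Bigl|\Bigl(\sum_i(B_i-u)-\Delta\Bigr)[j]\Bigr|=O(Lk)\qquad\text{for all }j.
\end{equation}

\emph{The diverse agents.}
They share $-\Delta$ equally and trade among themselves to cover its cost. For
diverse agents $i<l$, let $S=\{j:c_i(j)<c_l(j)\}$ and
\[
z_{il}=-z_{li}=\one_S-\frac{c_i(\one_S)+c_l(\one_S)}{2}\,\one .
\]
Its entries lie in $[-1,1]$, and
$c_i(z_{il})=c_l(z_{li})=-\frac14\|c_i-c_l\|_1$. Define
\[
t_i=u-\frac{\Delta}{n'}+\frac1{4nn'}\sum_{l\ne i}z_{il}-m^{-5}\one .
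\]
Then $u/2\le t_i\le2u$. The second term costs agent $i$ at most
$m^{-5}+\|c_i-\bar c\|_1/(16n)$. By the triangle inequality the third saves her
at least $\|c_i-\bar c\|_1/(16n)$, and the last saves $m^{-5}$. So
$c_i(t_i)\le c_i(u)$.

The requests given by Lemma~\ref{lem:diverse} for $t_i$ are light with
$a\equiv0$ and $h=O(\rho^2L)$. Apply Theorem~\ref{thm:round} to the diverse
agents, with thresholds $c_i(u)$ and $\eta=1/n$. The trades cancel in
$\sum_it_i$. So by~\eqref{eq:others}, the $j$th prefix sum of the total over all
agents is within $\tO(\rho^2+k)$ of $j$. Lemma~\ref{lem:realize} completes the
proof.
\end{proof}

\begin{corollary}\label{cor:smooth}
Suppose that each of $\beta n$ agents has costs in $[0,1]$ that are independent
across chores and have densities at most $\phi$. The dependence between agents,
and the costs of the other agents, are arbitrary. With probability
$1-e^{-\Omega(m)}$ there is an MMS allocation with $\tO(\phi^3+\beta^{-2})$
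unallocated chores.
\end{corollary}
\begin{proof}
Cut $[0,1]$ into $m$ equal intervals and reveal one agent's costs in turn. While
fewer than $m/(2\phi)$ intervals are occupied, the next cost occupies a new one
with probability at least $1/2$. So with probability $1-e^{-\Omega(m)}$, at
least $m/(4\phi)$ intervals are occupied. Keeping only the even or only the odd
intervals gives at least $m/(8\phi)$ costs that differ pairwise by at least
$1/m$. The agent is then $8\phi$-diverse. Take a union bound over the agents.
\end{proof}

\begin{remark}
The requests of Lemma~\ref{lem:mix} are light with $a\equiv0$ and $h=O(Ln/k)$.
For $k\approx\sqrt n$, Theorem~\ref{thm:round} thus gives $\tO(\sqrt n)$
disposals with no hypothesis on the instance.
\end{remark}

\section{Conclusion and Future Directions}

We showed that large bundles do not by themselves make exact MMS expensive to
restore. Polylogarithmically many disposals suffice when the MMS partitions are
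spread, and also when a small fraction of the agents are diverse.

The general case is not settled by our results. What remains are instances in
which almost all agents have few well-separated cost values, and different
agents must fill their MMS bundles from different runs of consecutive chores. A
polylogarithmic bound for all instances would follow if the dependence on $h$ in
Theorem~\ref{thm:spread} could be made polylogarithmic. It would also be
interesting to replace $\log m$ by $\log n$ in our bounds, to reduce the
exponent, and to find the allocations in polynomial time.

\section*{Declaration for the Use of AI}
This paper, including its proofs, was written by an AI system. It has not been
independently refereed.

\appendix
\section{MMS with Polylogarithmically Many Goods Duplications}\label{app:goods}

Now agent $i$ has nonnegative additive values $v_i(1)\ge\dots\ge v_i(m)$, and
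$\mu_i$ is the maximum over all $n$-partitions of the smallest bundle value. We
count the total number of extra copies, as in~\cite{Far}. A good may be copied
several times, but no agent receives the same good twice. Diversity is defined
as before, with values in place of costs.

\begin{theorem}\label{thm:goods}
If every agent has an MMS partition in which each bundle contains at most $h$
out of any $n$ consecutive goods in her ranking, then $\tO(h)$ copies suffice
for an MMS allocation. If at least $\beta n$ agents are $\rho$-diverse, then
$\tO(\rho^3+\beta^{-2})$ copies suffice.
\end{theorem}

We use the cost vectors $c_i=-v_i$ and thresholds $-\mu_i$, which
Theorem~\ref{thm:round} allows. The only new issue is that a request must not
ask for too many of the best goods. Call a vector $y\ge0$ \emph{proper} if
$y[j]\le j$ for all $j$.

\begin{lemma}\label{lem:realize-goods}
Let $y_1,\dots,y_n$ be proper vectors, all but $f$ of them integral, with
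$\sum_iy_i[j]\le j+D$ for all $j$, where $D\ge0$. Then $\lceil D\rceil+f$ copies
suffice to give each agent $i$ value at least $v_i(y_i)$.
\end{lemma}
\begin{proof}
Replace $y_i$ by $\lceil y_i\rceil$, which is proper and worth no less. Let
$D'=\lceil D\rceil+f$, and process the slots in order of their ranks
$r_1\le r_2\le\cdots$. We have $r_k\ge k-D'$. By properness, the owner of slot
$k$ holds fewer than $r_k$ goods when it is processed.

If $k\le D'$, she takes a copy of the best good that she does not hold. If
$k>D'$, she takes her best remaining original, whose rank is at most
$k-D'\le r_k$. If she already holds a copy of that good, she exchanges the copy
for a copy of the best good that she does not hold. In every case she gains a
new good worth at least $v_i(r_k)$, and at most $D'$ copies are in use.
\end{proof}

\begin{lemma}\label{lem:proper}
In Theorem~\ref{thm:round}, suppose that $a\equiv0$, that $t_i\le2u$, and that
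all outcomes of the $B_i$ are proper. Then the $y_i$ can be chosen proper.
\end{lemma}
\begin{proof}
If $n<4h$, take $y_i=t_i$. Otherwise a light request $B$ has at most $2h$ slots
of rank at most $4h$. Declare them fixed, and apply
Lemma~\ref{lem:adjustable} to the other slots, with the threshold reduced
accordingly. In Lemma~\ref{lem:round}, close a cell at $(L^5+2h)L^2$ fixed
slots. The number of closed cells is still at most $2p/L^2$, and (c) still
holds.

A reserved agent has $y_i\le3u$, which is proper. Any other $y_i$ is an average
of vectors, each of which is at most $2B$ and agrees with $B$ on the ranks up to
$4h$, for some outcome $B$. For $j>4h$, lightness gives
$2B[j]\le2hj/n+2h\le j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:goods}]
For the first statement, a uniformly random MMS bundle is proper, is light with
$a\equiv0$, and has mean $u$. Apply Lemmas~\ref{lem:proper}
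and~\ref{lem:realize-goods}.

For the second, we use that $O((m/n)\log^2n)$ copies suffice for every additive
instance~\cite[Corollary~6.2]{FG}. This settles the case $m<\rho^3nL^2$.
Otherwise we repeat Section~\ref{sec:diverse} with the following changes.

In Lemma~\ref{lem:diverse}, use only the $\lfloor s/2\rfloor$ least valuable of
the separated goods, with $3\rho$ in place of $\rho$, and make the last shift
toward the more valuable rank. Then $v(B)\ge v(t)$. The request is proper: for
$j\le s/2$ we have $B[j]\le\lceil t[j]\rceil\le j$, and for $j>s/2$ we have
$B[j]\le2j/n+O(\rho^2L)\le j$.

In Lemma~\ref{lem:mix}, sort the outcomes by decreasing $v(B^+)$, and use
$\lceil(B_1+B_2)/2\rceil$ and $\lceil u\rceil$ in place of the corresponding
floors. The requests are proper and worth at least $\mu$, and all estimates are
unchanged.

In the proof of Theorem~\ref{thm:diverse}, define $z_{il}$ from the values, fix
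an outcome with $\bar v(\Delta)\le m^{-5}$, and reverse the signs of the last
two terms of $t_i$. Then $v_i(t_i)\ge v_i(u)\ge\mu_i$. The prefix estimates in
that proof are two-sided, so Lemmas~\ref{lem:proper}
and~\ref{lem:realize-goods} give the required allocation.
\end{proof}

\end{document}
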